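# Shape-Preserving Conditional Calibration via Balancing Weights in Conformal Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal prediction can guarantee exact coverage within overlapping groups, but the available construction treats each coverage level separately. Its sets need not be nested, so they define neither a $p$-value nor a predictive distribution. Conformal predictive distributions have the right shape, but their conditional guarantees are confined to disjoint groups. We obtain both properties by constructing nonnegative covariate-balancing weights once, for all levels, and reading every prediction set from them. The resulting predictive distribution is nondecreasing in the outcome. Its value at the future outcome is exactly uniform within every group, and under every covariate shift in a prescribed linear class, for any sample size and any exchangeable data. It can be evaluated in expected polynomial time. When the population regression quantiles do not cross and are regular, it agrees with quantile regression to first order, so the two properties come at no asymptotic cost.

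**Keywords:** Conformal predictive distribution, exact conditional calibration, overlapping groups, quantile crossing.

## 1. Introduction

Many prediction problems call for the whole distribution of a future outcome, from which intervals, quantiles and $p$-values can be read at any level. Conformal prediction supplies such a distribution, with exact calibration on average over the covariates (Vovk et al., 2019). No informative method can guarantee calibration given a continuous covariate (Vovk, 2012; Barber et al., 2021). One therefore asks for calibration within prespecified groups, such as those defined by sex, age and study site.

Disjoint groups can be treated separately (Boström et al., 2021). For overlapping groups, and for linear classes of covariate shifts, Gibbs et al. (2025) obtained exact finite-sample coverage through quantile regression. Their adjustment is made one level at a time, and regression quantiles cross. An outcome can then be included at one coverage level and excluded at a higher one. Sorting the quantiles (Chernozhukov et al., 2010) restores their order but loses the guarantee. To our knowledge, it has remained open whether an informative predictive distribution can be exactly calibrated over a general linear class.

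Lou et al. (2026) met a similar conflict in randomized experiments, where pointwise covariate adjustment produces non-monotone distribution functions. They removed it by placing the adjustment in nonnegative balancing weights and deriving every estimator from those weights. We carry this idea to conformal prediction, with each coverage level playing the part of a treatment arm. A new difficulty is that the weights now depend on the candidate outcome. Nonnegativity gives monotonicity in the level, but monotonicity in the outcome needs a separate construction. We obtain four results.

1. We construct a predictive distribution that is monotone and exactly calibrated over any finite-dimensional linear class, at all levels. Only exchangeability and a first moment are needed. The exact guarantee of Gibbs et al. (2025), and the approximate guarantees of Jung et al. (2023) and Wang et al. (2026), concern thresholds fitted at a given level. Ding et al. (2025) and Ochoa Rivera and Tewari (2026) obtain nested sets online, with long-run marginal coverage.

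2. A simpler version uses randomness only to break ties. It is also monotone, and its calibration error is $O(d\log n/n)$ at every level, where $d$ is the dimension of the class. This is within a logarithm of the single-level bound for the non-randomized sets of Gibbs et al. (2025).

3. Under a non-crossing and regularity condition, both versions have root-$n$ error, with constants polynomial in $d$ and the leverage of the covariates. They also have the same first-order expansion as quantile regression. Treating every intersection of the groups separately can require exponentially many cells, and is uninformative for continuous covariates.

4. Evaluating either version requires an expected $O(\log n)$ quantile regressions and, for the exact version, a polynomial-time selection of bases.

Section 2 states the problem and reviews level-by-level adjustment. Section 3 gives the construction, Section 4 the theory, and Section 5 the computation. Section 6 contains an exact example. Proofs are in the Supplementary Material.

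## 2. Conditional Calibration and Level-by-Level Adjustment

Let $(X_i,Y_i)$, $i=1,\dots,N$, be exchangeable, where $N=n+1$ and $Y_N$ is to be predicted. Let $S_i=s(X_i,Y_i)$ be a real score and $W_i=W(X_i)\in\mathbb R^d$ a covariate vector whose first coordinate is 1. The functions $s$ and $W$ are fixed, or fitted on independent data. The coordinates of $W$ may be group indicators or continuous variables.

We seek a function $Q:\mathbb R\to[0,1]$, computed from the first $n$ units, $W_N$ and an independent random seed, with two properties.

**(P)** For all data and every seed, $Q$ is nondecreasing.

**(E)** $E[W_N\{\mathbf 1(Q(S_N)\le u)-u\}]=0$ for every $u\in[0,1]$.

Under (E), $Q(S_N)$ is uniform given $X_N\in G$ whenever $G$ has positive probability and its indicator is linear in $W$. It also remains uniform when the law of the test unit is tilted by any nonnegative function $\gamma^\top W$. A uniform random constant satisfies (P) and (E), so we further require $Q$ to be accurate.

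For a set $B$ of units, write $T(B)=\sum_{i\in B}W_i$. For $t\in(0,1)$, let $a(t)$ be the lexicographically smallest solution of

$$
\min_a\sum_{i\in B}S_ia_i\quad\text{subject to}\quad 0\le a_i\le1,\qquad \sum_{i\in B}a_iW_i=t\,T(B). \tag{1}
$$

The constant vector $t$ is feasible. Problem (1) is dual to quantile regression (Koenker and Bassett, 1978), and the numbers $1-a_i(t)$ are the regression rank scores of Gutenbrunner and Jurečková (1992).

Gibbs et al. (2025) solve (1) on all $N$ units, with a candidate score in place of $S_N$. At level $u$ they include the candidate with probability $a_N(u)$. The derivatives $a_i'(u)/N$ are weights that sum to one and balance $W$, but they can be negative. The inclusion probability then falls as the level rises.

## 3. Calibration via Balancing Weights

### 3.1 The rank weighting device

Put the $N$ units, with the candidate score for the test unit, in uniformly random order. We shall assign each unit a random rank $U_i\in(0,1)$ and let $Q$ be the rank of the test unit. Let $\mu_i$ be the law of $U_i$ given the ordered list, and let $\lambda_I$ be the uniform law on an interval $I$. We require

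$$
\sum_{i=1}^N W_i\,\mu_i=\Big(\sum_{i=1}^NW_i\Big)\lambda_{(0,1)}. \tag{2}
$$

Equivalently, $\mu_i$ has a density $Np_i(u)$ and, for almost every $u$,

$$
p_i(u)\ge0,\qquad \sum_ip_i(u)=1,\qquad \sum_ip_i(u)W_i=\bar W,
$$

where $\bar W$ is the sample mean. These are the balancing constraints of Lou et al. (2026), imposed at each level.

It remains to choose a solution of (2) in which each rank increases with the unit's own score. Vector quantile regression (Carlier et al., 2016) maximizes $\sum_iS_iE(U_i)$ under constraints of this form. Its optimality shows that the mean rank is monotone in the score, which is weaker than (P). We use a recursive construction instead.

### 3.2 Construction of the ranks

A *spanner* of a finite family of nonzero vectors is a linearly independent subfamily in which every member of the family can be expressed with coefficients in $[-2,2]$. One exists by Cramer's rule: take a basis of maximal volume. One can also be found in polynomial time (Awerbuch and Kleinberg, 2008). Fix a rule for choosing it that depends only on the indexed vectors.

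A *node* is a set $A$ of units together with an interval $I=(l,r)$. The root consists of all units and $(0,1)$. Each nonempty node is processed as follows.

**Step 1: reserve.** Remove $12d$ spanners in succession from $\{W_i:i\in A\}$, stopping if no unit is left. The removed units form the *reserve* $K$, so $|K|\le12d^2$. Let $B=A\setminus K$. Averaging the $12d$ representations of each remaining vector gives

$$
W_j=\sum_{k\in K}c_{jk}W_k,\qquad |c_{jk}|\le\frac1{6d}\qquad(j\in B). \tag{3}
$$

**Step 2: split.** Draw $t$ uniformly from $(1/3,2/3)$ and solve (1) on $B$. Let $B_-(t)$, $B_0(t)$ and $B_+(t)$ contain the units with $a_i(t)=1$, $0<a_i(t)<1$ and $a_i(t)=0$, respectively. The *cut* of the node is $u=l+t(r-l)$. Units of $B_0(t)$, called *pivots*, receive rank $u$. The children of the node are $B_-(t)$ with $I_-=(l,u)$, and $B_+(t)$ with $I_+=(u,r)$.

**Step 3: restore balance.** For $j\in B$ and $v\in(0,1)$, put

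$$
e_j(v,t)=3\,\mathbf 1\{\tfrac13<v<\tfrac23,\ j\in B_0(v)\}
-\mathbf 1\{j\in B_0(t)\}\left[\frac{a_j(t)}t\mathbf 1(v<t)+\frac{1-a_j(t)}{1-t}\mathbf 1(v>t)\right].
$$

Let $\bar e_j(v)$ be its mean over $t$ uniform on $(1/3,2/3)$. A reserve unit $k$ receives rank $l+(r-l)\xi_k$, where $\xi_k$ is drawn from the density

$$
q_k(v)=1-\sum_{j\in B}c_{jk}\bar e_j(v),\qquad 0<v<1. \tag{4}
$$

The seed consists of the random ordering and of independent random numbers attached in advance to each position in the binary tree. The same seed is used for every candidate score.

Giving the pivots the cut as their rank is what makes ranks monotone, but it disturbs the balance. Randomizing the cut turns the disturbance into a bounded density, which the reserve cancels without consulting its own scores. Setting agents aside to absorb an imbalance is an idea from mechanism design (Faltings, 2005).

### 3.3 Predictive distributions and prediction sets

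Let $Q(s)$ be the rank of the test unit when its score is $s$. Let $Q^\circ(s)$ be the same quantity when there is no reserve and $t=1/2$ at every node.

Prediction sets are the plug-in sets $\widehat C_u=\{y:Q(s(X_N,y))\le u\}$. They are nested in $u$ by definition, and under (P) each is a sublevel set of the score. If $s(x,y)$ increases in $y$, then $y\mapsto Q(s(X_N,y))$ is a predictive distribution. Like other conformal predictive distributions, it may leave mass at $\pm\infty$.

## 4. Theory

### 4.1 Exact calibration and monotonicity

**Lemma 1.** *For every $B$ and $t\in(0,1)$, the following hold.*

*(i) $|B_0(t)|\le d$, $|B_-(t)|\le t|B|$ and $|B_+(t)|\le(1-t)|B|$.*

*(ii) If $S_i$ alone is increased, $a_i(t)$ does not increase. If $a_i(t)$ is unchanged, so is the whole vector $a(t)$.*

Part (ii) combines two notions from mechanism design: monotone allocation (Myerson, 1981) and non-bossiness (Satterthwaite and Sonnenschein, 1981). Its first statement was used by Gibbs et al. (2025). Its second statement allows us to recurse.

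**Lemma 2.** *The functions (4) are probability densities, and the ranks defining $Q$ satisfy (2) for every list of units.*

**Theorem 1.** *Suppose that the units are exchangeable and $E\|W_1\|<\infty$.*

*(i) Both $Q$ and $Q^\circ$ satisfy (P).*

*(ii) $Q$ satisfies (E).*

*(iii) For every $\gamma\in\mathbb R^d$ and $u\in[0,1]$,*

$$
\Big|E\big[\gamma^\top W_N\{\mathbf 1(Q^\circ(S_N)\le u)-u\}\big]\Big|
\le\frac{d(1+\log_2N)}N\,E\max_{i\le N}|\gamma^\top W_i|.
$$

Three comments help in reading Theorem 1.

1. Ties, collinear covariates, rare groups and arbitrarily bad scores are allowed. No crossing condition is imposed.

2. For every group $G$ in the class, $P(Y_N\in\widehat C_u\mid X_N\in G)=u$ at all levels, and $1-Q(S_N)$ is an exact $p$-value within $G$. For $Q^\circ$ the error is at most $d(1+\log_2N)/\{NP(X_N\in G)\}$.

3. Exactness has a finite-sample price. With probability at most $12d^2/N$ the test unit is in the reserve of the root. Then $Q$ is constant, and each prediction set is empty or the whole space. Thus $Q$ is intended for $N$ much larger than $d^2$. The version $Q^\circ$ has no reserve.

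### 4.2 Asymptotic equivalence with quantile regression

Accuracy is studied under the following condition, with constants $\rho,\kappa\ge1$.

**(L)** The units are independent and identically distributed. The matrix $\Sigma=E(WW^\top)$ is nonsingular, and $w^\top\Sigma^{-1}w\le\kappa^2$ on the support $\mathcal W$ of $W$. Moreover, $S=W^\top\beta(V)$ for a variable $V\in(0,1)$ and a continuously differentiable function $\beta$, where:

- $E\{W\mathbf 1(V\le u)\}=uE(W)$ for all $u$;
- the density $g(v\mid w)$ of $V$ given $W=w$ is continuous in $v$ and lies in $[\rho^{-1},\rho]$;
- for $w,\tilde w\in\mathcal W$ we have $w^\top\beta'(u)>0$, and $w^\top\beta'(v)/\tilde w^\top\beta'(u)\in[\rho^{-1},\rho]$ whenever $|v-u|\le\min(u,1-u)/2$.

Thus $\beta(u)$ is the population regression quantile, and these quantiles do not cross. The quantile model may be misspecified. It is correct when $g\equiv1$, in which case $V=F(S\mid W)$ for the conditional distribution function $F$. Examples include linear location-scale models with bounded covariates, scale bounded away from zero, and normal, logistic or Student errors.

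Define

$$
J_u=E\left\{\frac{g(u\mid W)\,WW^\top}{W^\top\beta'(u)}\right\},\qquad
Z_N(u,w)=\frac{w^\top J_u^{-1}}{w^\top\beta'(u)}\,\frac1N\sum_{i=1}^NW_i\{\mathbf 1(V_i\le u)-u\}.
$$

**Theorem 2.** *Assume (L) and $N\ge2$. The following hold for $Q$, and also for $Q^\circ$.*

*(i) For a universal constant $C$,*

$$
E|Q(S_N)-V_N|\le C\rho^3\kappa^2\left\{\sqrt{\frac dN}+\frac{d^2\log N}N\right\}.
$$

*(ii) For a fixed distribution, as $N\to\infty$,*

$$
Q(S_N)=V_N+Z_N(V_N,W_N)+o_p(N^{-1/2}).
$$

*If $\hat\beta(u)$ is any $u$th regression quantile of the first $n$ units, then*

$$
W_N^\top\hat\beta\{Q(S_N)\}=S_N+o_p(N^{-1/2}).
$$

When the model is correct, part (i) bounds $E\int|Q(s)-F(s\mid W_N)|\,dF(s\mid W_N)$. For $d-1$ independent groups of probability $1/2$, we have $\kappa^2=d$, whereas the groups have $2^{d-1}$ intersections. We do not claim that the dependence on $d$ is optimal.

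Part (ii) says that $Q$ inverts the regression quantile process up to a negligible error. The reserve and the random cuts therefore disappear to first order.

## 5. Computation and Prediction Intervals

Only the nodes containing the test unit need to be processed. By Lemma 1(i) there are at most $1+\log_{3/2}N$ of them. Each requires one instance of (1) and at most $12d$ spanners. When (1) has several solutions, the lexicographic rule needs at most $N$ further linear programs.

The density (4) need not be integrated. Draw $v$ uniformly from $(0,1)$ and $t$ uniformly from $(1/3,2/3)$. Accept $v$ with probability $\{1-\sum_jc_{jk}e_j(v,t)\}/2$, which lies in $[0,1]$ by the proof of Lemma 2. An accepted value has density $q_k$. Each trial succeeds with probability $1/2$ and uses at most two instances of (1).

Because $Q$ is monotone, the score threshold of any $\widehat C_u$ can be located by bisection. If the score increases in the outcome, $\{y:u_1<Q(s(X_N,y))\le u_2\}$ is an interval. Its coverage is exactly $u_2-u_1$ in every group.

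## 6. Example

We report no simulations, but the failure of level-by-level adjustment can be exhibited exactly. Let $W=(1,x)^\top$, and let the data be a random ordering of the four points

$$
(x,S)=(-3,0),\quad(-3,4),\quad(2,1),\quad(4,0).
$$

The table gives the solution of (1). Each row is feasible, with $a_i=1$ below the stated line and $a_i=0$ above it, and is therefore optimal.

| Level $u$ | $a_1$ | $a_2$ | $a_3$ | $a_4$ | Fitted line |
|---|---|---|---|---|---|
| $(0,7/16]$ | $16u/7$ | $0$ | $0$ | $12u/7$ | $0$ |
| $[7/16,9/16]$ | $1$ | $0$ | $8u-7/2$ | $5/2-4u$ | $2-x/2$ |
| $[9/16,1)$ | $1$ | $(16u-9)/7$ | $1$ | $(12u-5)/7$ | $(16-4x)/7$ |

In the middle range the implied weights are $(0,0,2,-1)$. The fourth point is covered with probability $3/4$ at level $7/16$, but with probability $1/4$ at level $9/16$. No coupling of the randomization can make these sets nested.

Enlarging the sets until they are nested raises coverage at level $9/16$ to at least $11/16$. Monotone rearrangement changes $a_4$ alone, so it breaks even marginal calibration. Replicating each point equally often leaves all these probabilities unchanged, so the failure persists in large samples. Theorem 1 applies at every such sample size.

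# Supplementary Material

Units are indexed by their positions in the randomly ordered list. By exchangeability, the law of this list given the permutation does not depend on the permutation. Hence **the position of the test unit is uniform and independent of the list and of the rest of the seed**. Measurability causes no difficulty, since $a(t)$ is a semialgebraic function of $t$ and the data.

## S1. Proof of Lemma 1

(i) The lexicographically smallest point of the optimal face is a vertex of the feasible polytope. If the vectors $W_i$, $i\in B_0(t)$, were linearly dependent, we could perturb those coordinates in two opposite directions and remain feasible. This is impossible at a vertex, so $|B_0(t)|\le d$. The first coordinate of the constraint gives $\sum_ia_i=t|B|$, which implies the other two bounds.

(ii) Let $\tilde S$ be the score vector after the increase, and let $\tilde a$ be its solution. The feasible set is unchanged, so

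$$
S^\top(\tilde a-a)\ge0\ge\tilde S^\top(\tilde a-a).
$$

Subtracting gives $(\tilde S_i-S_i)(\tilde a_i-a_i)\le0$. If $\tilde a_i=a_i$, the two inner products are equal, and hence both vanish. Both vectors are then optimal in both problems, and the lexicographic rule forces $\tilde a=a$. ∎

## S2. Proof of Lemma 2

Lemma 1(i) and $1/3<t<2/3$ give $\sum_j|e_j(v,t)|\le3d+3d=6d$. By (3),

$$
\Big|\sum_jc_{jk}e_j(v,t)\Big|\le1,
$$

so $q_k\ge0$. After averaging over $t$, each of the two terms of $e_j$ has integral $P\{j\in B_0(t)\}$ in $v$. Thus $\int\bar e_j=0$ and $\int q_k=1$.

We show by induction on $|A|$ that the procedure started at a node $(A,I)$ gives $\sum_{i\in A}W_i\mu_i=T(A)\lambda_I$. Rescale so that $I=(0,1)$. If $B$ is empty, every $q_k$ equals 1 and the claim holds.

Otherwise condition on $t$. By the induction hypothesis, the units of $B$ contribute

$$
T(B_-)\lambda_{(0,t)}+T(B_0)\delta_t+T(B_+)\lambda_{(t,1)}.
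$$

The constraint in (1) gives

$$
T(B_-)=tT(B)-\sum_{j\in B_0}a_jW_j,\qquad
T(B_+)=(1-t)T(B)-\sum_{j\in B_0}(1-a_j)W_j.
$$

The contribution is therefore

$$
T(B)\lambda_{(0,1)}+\sum_{j\in B_0(t)}W_j\big[\delta_t-a_j(t)\lambda_{(0,t)}-\{1-a_j(t)\}\lambda_{(t,1)}\big].
$$

Since $t$ has density 3 on $(1/3,2/3)$, the average of this measure has density $T(B)+\sum_jW_j\bar e_j(v)$. By (3) and (4), the reserve contributes the density

$$
\sum_{k\in K}W_kq_k(v)=T(K)-\sum_{j\in B}W_j\bar e_j(v).
$$

The sum is $T(A)$, as required. ∎

## S3. Proof of Theorem 1

**Part (i).** Fix the seed and all data except $S_i$. We show by induction on $|A|$ that, from any node containing $i$, the rank of $i$ is nondecreasing in $S_i$.

The reserve depends only on covariates. If $i\in K$, its rank depends on the scores only through those in $B$, so it is constant in $S_i$.

Suppose that $i\in B$. By Lemma 1(ii), increasing $S_i$ can move $i$ only forward in the order $B_-,B_0,B_+$. These sets receive ranks below, at and above the cut, respectively. A change of set therefore raises the rank, and remaining in $B_0$ leaves it fixed. If $i$ remains in $B_-$ or in $B_+$, then $a_i$ is unchanged, and so is the entire vector $a$. The child containing $i$ then has the same units, interval and seed, and the induction hypothesis applies. The same argument covers $Q^\circ$.

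**Part (ii).** The position of the test unit is uniform, so Lemma 2 gives

$$
E\{W_N\mathbf 1(Q(S_N)\le u)\}
=E\Big\{\frac1N\sum_iW_i\,\mu_i(0,u]\Big\}=uE(\bar W)=uE(W_N).
$$

**Part (iii).** We use an identity that holds for both versions and every seed.

Consider a path of nodes starting at the root. Let $D$ be the set of reserve units and pivots of its nodes. Attach an auxiliary law $\nu_i$ to each unit as follows.

- A reserve unit of a path node with interval $I$ has $\nu_i=\lambda_I$.
- A pivot of that node has $\nu_i=a_i\lambda_{I_-}+(1-a_i)\lambda_{I_+}$.
- Every other unit eventually enters a child that is off the path. Its law is uniform on the interval of that child.

**Lemma S1.** *These laws satisfy $\sum_iW_i\nu_i=N\bar W\lambda_{(0,1)}$.*

*Proof.* We show, working upward along the path, that the units of each node $(A,I)$ contribute $T(A)\lambda_I$. Its children contribute $T(B_\pm)\lambda_{I_\pm}$, by definition or by induction. Adding the pivots and using the constraint in (1) gives

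$$
T(B)\{t\lambda_{I_-}+(1-t)\lambda_{I_+}\}=T(B)\lambda_I.
$$

The reserve adds $T(K)\lambda_I$. ∎

For $Q^\circ$ and $0<u<1$, take the path of all nonempty nodes whose open intervals contain $u$. It has at most $1+\log_2N$ nodes, so $|D|\le d(1+\log_2N)$.

A unit outside $D$ enters an open interval lying on one side of $u$. For such a unit, $\mathbf 1(U_i\le u)=\nu_i(0,u]$. Lemma S1 yields

$$
\sum_iW_i\{\mathbf 1(U_i\le u)-u\}
=\sum_{i\in D}W_i\{\mathbf 1(U_i\le u)-\nu_i(0,u]\}.
$$

Multiply by $\gamma^\top/N$ and take expectations. The cases $u=0$ and $u=1$ are immediate. ∎

## S4. Proof of Theorem 2(i)

Every step below is invariant under linear changes of $W$, so take $\Sigma$ to be the identity. Write $C$ for universal constants.

Almost surely, no plane $s=w^\top b$ contains more than $d$ units. Indeed, any $d+1$ covariate vectors satisfy a linear relation. Given the covariates, the corresponding scores satisfy that relation with probability zero.

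Put

$$
M(b)=E\{W\mathbf 1(S\le W^\top b)\},\qquad
M_N(b)=\frac1N\sum_iW_i\mathbf 1(S_i\le W_i^\top b),
$$

and $\Delta_0=\sup_b\|M_N(b)-M(b)\|$. Letting the intercept tend to infinity shows that $\|\bar W-EW\|\le\Delta_0$.

Consider the functions $\gamma^\top w\,\mathbf 1(s\le w^\top b)$ with $\|\gamma\|\le1$. They have envelope $\kappa$. The half-spaces have VC dimension at most $d+1$, so the logarithm of the $L_2$ covering number at radius $\epsilon\kappa$ is at most $Cd\log(C/\epsilon)$, uniformly over probability measures (van der Vaart and Wellner, 1996, Theorem 2.6.4). Theorems 2.5.2 and 2.14.1 of that book imply that the class is Donsker and that

$$
E\Delta_0\le C\kappa\sqrt{d/N}. \tag{S1}
$$

Any path has at most $D_N=13d^2(1+\log_{3/2}N)$ reserve units and pivots. Define

$$
\epsilon_N=\frac{\kappa(D_N+d)}N,\qquad
\Delta=2\Delta_0+\epsilon_N,\qquad
\tau=2\rho^3\kappa\Delta.
$$

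The set of approximate regression quantiles at level $u$ is

$$
\mathcal B_u=\{b:\|M_N(b)-u\bar W\|\le\epsilon_N\}.
$$

Finally, let $v_b(w)=\sup\{v\in(0,1):w^\top\beta(v)\le w^\top b\}$, with $\sup\emptyset=0$. This is the height of the plane $b$ on the scale of $V$.

**Lemma S2.** *If $u\in[2\tau,1-2\tau]$ and $b\in\mathcal B_u$, then $|v_b(w)-u|<\tau$ for all $w\in\mathcal W$. Moreover, $\|b-\beta(u)\|<2\rho^2\Delta\sigma(u)$, where $\sigma(u)=w_0^\top\beta'(u)$ for a fixed $w_0\in\mathcal W$.*

*Proof.* Since $M\{\beta(u)\}=uEW$, we have $\|M(b)-M\{\beta(u)\}\|\le\Delta$.

For a unit vector $\gamma$, the function

$$
h(z)=\gamma^\top\big[M\{\beta(u)+z\sigma(u)\gamma\}-M\{\beta(u)\}\big]
$$

is nondecreasing in $z\ge0$. On $[u-\tau,u+\tau]$, condition (L) places every slope $w^\top\beta'(v)$ between $\sigma(u)/\rho$ and $\rho\sigma(u)$.

Take $z_0=2\rho^2\Delta$, so that $\rho\kappa z_0=\tau$. The plane $\beta(u)+z_0\sigma(u)\gamma$ stays within this window on the scale of $V$. At $w$, its distance from $u$ is at least $z_0|\gamma^\top w|/\rho$, in the direction of the sign of $\gamma^\top w$. Because $g\ge1/\rho$,

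$$
h(z_0)\ge z_0\rho^{-2}E(\gamma^\top W)^2=2\Delta>\Delta.
$$

Taking $\gamma$ in the direction of $b-\beta(u)$ gives $\|b-\beta(u)\|<z_0\sigma(u)$. The lower bound on the slopes then gives $|v_b(w)-u|<\rho\kappa z_0=\tau$. ∎

Call two levels $u<u'$ *separated* if $W_i^\top b<W_i^\top b'$ for all $i$, all $b\in\mathcal B_u$ and all $b'\in\mathcal B_{u'}$. By Lemma S2, levels in $[2\tau,1-2\tau]$ are separated whenever they differ by at least $2\tau$.

**Lemma S3.** *Let $\mathcal G$ be a family of nodes that contains the ancestors of its members. Suppose that the cut of each member is separated from the cuts of its strict ancestors. Then every member with nonempty $B$ and cut $u$ has a plane $b\in\mathcal B_u$ such that, for $i\in B$,*

$$
a_i>0\ \Rightarrow\ S_i\le W_i^\top b,\qquad
a_i<1\ \Rightarrow\ S_i\ge W_i^\top b. \tag{S2}
$$

*Proof.* Use induction on depth, and consider the path to the given node. Let $D'$ consist of all its reserve units and the pivots of the strict ancestors. The other units belong to $B$, to the set $L$ of units that left the path to the left, or to the set $R$ of units that left it to the right.

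Define $\bar a$ to be 1 on $L$, $a$ on $B$, and 0 on $R$. Then $\bar a_i=\nu_i(0,u]$ for $i\notin D'$, so Lemma S1 gives

$$
\sum_{i\notin D'}\bar a_iW_i=uN\bar W-\sum_{i\in D'}\nu_i(0,u]W_i. \tag{S3}
$$

Minimize $\sum_{i\notin D'}S_i\alpha_i$ over $0\le\alpha_i\le1$, subject to $\sum_{i\notin D'}\alpha_iW_i=\sum_{i\notin D'}\bar a_iW_i$. Let $\alpha^*$ be a solution and $b$ a dual solution. By complementary slackness, $\alpha_i^*=\mathbf 1(S_i\le W_i^\top b)$ except at the at most $d$ units on the plane. Together with (S3), this gives

$$
N\|M_N(b)-u\bar W\|\le\kappa(|D'|+d).
$$

Hence $b\in\mathcal B_u$.

A unit $i\in L$ left the path at an ancestor with a cut $u'<u$. By induction, that ancestor has a plane $b'\in\mathcal B_{u'}$ with $S_i\le W_i^\top b'$. Separation gives $S_i<W_i^\top b$, so $\alpha_i^*=1$. Similarly, $\alpha_i^*=0$ on $R$.

The restriction of $\alpha^*$ to $B$ is therefore feasible in the node's own problem (1), which $a$ solves. It follows that $\bar a$ is also optimal in the larger problem. Complementary slackness between $\bar a$ and $b$ is (S2). ∎

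A cut is at distance at least $|I|/3$ from the endpoints of its interval. It is thus at least that far from 0, from 1, and from every ancestor's cut. Lemma S3 consequently applies to the family of nodes with $|I|\ge6\tau$.

Follow unit $i$ until it receives a rank or first enters a node with $|I|<6\tau$. Let $I=(l,r)$ be the interval at that stage. Each endpoint is 0, 1, or the cut of an ancestor to which (S2) applies. Lemma S2 gives $l-\tau<V_i<r+\tau$, while $U_i\in I$. There are three cases.

- If $|I|<6\tau$, then $|U_i-V_i|\le7\tau$.
- If $|I|\ge6\tau$ and $i$ is a pivot, it lies on the plane in (S2), so $|U_i-V_i|<\tau$.
- If $|I|\ge6\tau$ and $i$ is in the reserve, then $|U_i-V_i|\le|I|+\tau$.

At each depth the intervals have total length at most 1, and each node has at most $12d^2$ reserve units. Therefore

$$
\frac1N\sum_i|U_i-V_i|\le7\tau+\frac{D_N}N.
$$

Take expectations and use (S1) and the uniform position of the test unit. ∎

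## S5. Proof of Theorem 2(ii)

Fix $\eta\in(0,1/4)$ and $\delta>0$. By (S1), $\tau=O_p(N^{-1/2})$, and $\epsilon_N=o(N^{-1/2})$.

**Expansion of the planes.** The following statements are uniform over $u\in[\eta,1-\eta]$, $b\in\mathcal B_u$ and $w\in\mathcal W$.

Lemma S2 gives $b-\beta(u)=O_p(N^{-1/2})$. It also shows that the squared $L_2$ distance between $\mathbf 1(S\le W^\top b)$ and $\mathbf 1(V\le u)$ is at most $\rho\tau$, with probability tending to one. Asymptotic equicontinuity of the Donsker class in Section S4 and the definition of $\mathcal B_u$ then give

$$
M(b)-M\{\beta(u)\}=-\frac1N\sum_iW_i\{\mathbf 1(V_i\le u)-u\}+o_p(N^{-1/2}).
$$

On compact subintervals of $(0,1)$, $\beta'$ is uniformly continuous and $w^\top\beta'$ is bounded away from zero. Thus

$$
v_b(w)-u=\frac{w^\top\{b-\beta(u)\}}{w^\top\beta'(u)}+o_p(N^{-1/2}).
$$

Since $g$ is bounded and continuous in its first argument, dominated convergence gives

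$$
M(b)-M\{\beta(u)\}
=E\Big\{W\int_u^{v_b(W)}g(v\mid W)\,dv\Big\}
=J_u\{b-\beta(u)\}+o_p(N^{-1/2}).
$$

The matrix $J_u$ is continuous and positive definite. Combining the three displays yields

$$
v_b(w)=u-Z_N(u,w)+o_p(N^{-1/2}). \tag{S4}
$$

The same equicontinuity shows that, whenever $h_N\to0$ in probability,

$$
\sup_{|u-u'|\le h_N}\ \sup_w|Z_N(u,w)-Z_N(u',w)|=o_p(N^{-1/2}), \tag{S5}
$$

where $u,u'\in[\eta,1-\eta]$.

**Finer separation.** By (S4) and (S5), with probability tending to one, all levels in $[\eta,1-\eta]$ that differ by between $\delta N^{-1/2}$ and $2\tau$ are separated. Work on this event, and suppose also that $8\tau<\eta$.

Let $\mathcal G$ contain the nodes whose intervals meet $[2\eta,1-2\eta]$ and have length at least $3\delta N^{-1/2}$. This family contains the ancestors of its members. Each of its cuts lies in $[2\tau,1-2\tau]$, because its interval either has length at least $6\tau$ or lies within $[\eta,1-\eta]$.

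The cut of a member differs from that of any strict ancestor by at least $\delta N^{-1/2}$. If the difference is at least $2\tau$, Lemma S2 separates them. Otherwise the member has length less than $6\tau$, and both cuts lie in $[\eta,1-\eta]$, so they are again separated. Lemma S3 therefore applies to $\mathcal G$.

**The test unit.** At most $3/x$ nodes have length at least $x$. Indeed, the children immediately below this subtree are disjoint, have length at least $x/3$, and outnumber its nodes. Hence $\mathcal G$ has at most $\sqrt N/\delta$ nodes. The test unit is a reserve unit or pivot of one of them with probability at most $13d^2/(\delta\sqrt N)$, which tends to zero.

Write $U$ for its rank. By part (i) and the uniformity of $V_N$, we have $U\in[2\eta,1-2\eta]$ with probability $1-4\eta+o(1)$.

Outside these exceptional events, the test unit enters an interval $(l,r)$ of length less than $3\delta N^{-1/2}$, all of whose strict ancestors are in $\mathcal G$. For large $N$, the endpoints are ancestors' cuts in $[\eta,1-\eta]$. Their planes $b_l$ and $b_r$ satisfy

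$$
v_{b_l}(W_N)\le V_N\le v_{b_r}(W_N)
$$

by (S2). Equations (S4) and (S5) now give

$$
|V_N-U+Z_N(U,W_N)|\le3\delta N^{-1/2}+o_p(N^{-1/2}).
$$

Since $\delta$ and $\eta$ are arbitrary, the left side is $o_p(N^{-1/2})$. By part (i) and (S5), we may replace $Z_N(U,W_N)$ by $Z_N(V_N,W_N)$. This proves the first assertion.

Finally, the subgradient condition for a regression quantile of the first $n$ units gives

$$
\|M_N\{\hat\beta(u)\}-u\bar W\|\le\kappa(d+1)/N.
$$

Thus $\hat\beta(u)\in\mathcal B_u$ for every $u$. Applying (S4) at $u=U$ gives $v_{\hat\beta(U)}(W_N)=V_N+o_p(N^{-1/2})$. The slope of $v\mapsto W_N^\top\beta(v)$ is bounded on compact subintervals of $(0,1)$, so the second assertion follows. ∎
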